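\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the Picard number of double planes with smooth octic branch curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex double plane branched along a smooth octic has Picard number at most $h^{1,1}=38$. We show that the smooth surface
\[
w^2=x^8-14x^4y^4+y^8+56xy(x^4+y^4)z^2-4z^8
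\]
has Picard number exactly $37$, and that infinitely many smooth octics give Picard number at least $37$. This comes within one divisor class of answering Beauville's question on smooth double planes with maximal Picard number. The question itself is not settled here.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

The Picard number $\rho(X)$ of a smooth complex projective surface $X$ is at most $h^{1,1}(X)$. For K3 surfaces, the period map shows that this bound is attained. For larger geometric genus, it is hard to decide how large $\rho$ can be in a given family.

Most surfaces known to have large Picard number owe it to rational double points, whose exceptional curves supply divisor classes. This is how Persson \cite{Per} obtained double planes with $\rho=h^{1,1}$, and how Sch\"utt \cite{Sch} obtained a quintic with $\rho=h^{1,1}=45$; see also \cite{BL}. Much less is known when singularities are forbidden. Beauville \cite[Section 6]{Bea} records two open questions of this kind.
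\begin{enumerate}
\item Can a double plane branched along a \emph{smooth} curve of even degree at least $8$ have $\rho=h^{1,1}$?
\item Can a \emph{smooth} quintic surface have $\rho=h^{1,1}$?
\end{enumerate}
Towards the second question, Yu and Zhu \cite{YZ} recently raised the largest known Picard number from $41$ to $43$.

This paper concerns the first question, in degree $8$. Here $K^2=2$, $p_g=3$ and $h^{1,1}=38$. The Fermat octic gives $\rho=32$, by Shioda's algorithm \cite{Shi}, and we know of no larger value for a smooth octic in the literature. Consider the pencil
\[
X_s\colon\ w^2=x^8-14x^4y^4+y^8+8s\,xy(x^4+y^4)z^2-4z^8
\]
in the weighted projective space $\PP(1,1,1,4)$.

\begin{theorem}\label{t:main}
For $s\in\C$ with $s^4\neq1$, the branch curve of $X_s$ is smooth. Moreover:
\begin{enumerate}
\item the surface $X_7$ has Picard number $37=h^{1,1}-1$;
\item the values of $s$ with $\rho(X_s)\geq37$ are dense in $\C$ for the Euclidean topology, and they give infinitely many isomorphism classes of surfaces.
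\end{enumerate}
\end{theorem}

So the largest Picard number of a double plane with smooth octic branch curve is $37$ or $38$. We do not determine which, and therefore fall short of answering Beauville's question.

The proof runs as follows. In Section~\ref{s:geometry} we describe a group of order $48$ acting on the pencil, and a rational curve on $X_7$ that does not deform with $s$. In Section~\ref{s:picard} we show that the group forces $33$ independent divisor classes on every smooth member, and that the orbit of the curve adds four more on $X_7$. Reduction modulo $11$ and $13$ then rules out a further class. In Section~\ref{s:consequences} we deduce part (2) and describe what a maximal member of the pencil would have to satisfy.

The general tools are known. Divisors from curves that are everywhere tangent to the branch curve are used in \cite{EJ}, and their orbits under a finite group in \cite{BCFNW}. Isotypic decompositions are used to find Picard numbers in \cite{BvG} and \cite{Bea}, among other places. The comparison of two reductions is a variant of van Luijk's method \cite{vL}. In place of an intersection matrix we use semiregularity \cite{KS,Blo}, so that every computation can be checked by hand.

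\section{Geometry}\label{s:geometry}

In this section we introduce the group, prove smoothness, and write down the special curve. Surfaces are complex unless stated otherwise. We fix a primitive eighth root of unity $\zeta$ and a primitive cube root of unity $\omega$. Put
\[
f=xy(x^4+y^4),\qquad h=x^8-14x^4y^4+y^8,\qquad F_s=h+8sz^2f-4z^8 .
\]
Then $X_s$ is given by $w^2=F_s$. We write $B_s\subset\PP^2$ for the curve $F_s=0$.

The zeros of $f$ in $\PP^1$ are the vertices of a regular octahedron. The Hessian determinant of $f$ is $-25h$, and the zeros of $h$ are the vertices of the dual cube. In particular, $f$ and $h$ are squarefree and coprime. We shall use the classical octahedral relation: the square of the Jacobian determinant of $f$ and $h$ is a nonzero multiple of $h^3+108f^4$.

\begin{proposition}\label{p:smooth}
If $s^4\neq1$, then $B_s$ and $X_s$ are smooth.
\end{proposition}
\begin{proof}
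Let $(x:y:z)$ be a singular point of $B_s$. Since $h$ is squarefree, we have $z\neq0$, and we may take $z=1$. The equation $\partial F_s/\partial z=0$ gives $sf=2$, and then $F_s=0$ gives $h=-12$. The other two partial derivatives show that the gradients of $f$ and $h$ are linearly dependent. Hence
\[
0=h^3+108f^4=1728(s^{-4}-1),
\]
and so $s^4=1$.
\end{proof}

From now on, $s$ lies in $S=\{s\in\C: s^4\neq1\}$. The curve $B_s$ has genus $21$, so $X_s$ has Euler number $46$. As $X_s$ is regular, $b_2(X_s)=44$. The holomorphic $2$-forms on $X_s$ are
\begin{equation}\label{e:forms}
\ell\,\Omega/w,\qquad \Omega=x\,dy\wedge dz-y\,dx\wedge dz+z\,dx\wedge dy,
\end{equation}
where $\ell$ is a linear form in $x,y,z$. Thus $p_g=3$ and $h^{1,1}=38$.

Let $G\subset\GL_2(\C)$ be the group of linear maps fixing both $f$ and $h$. It is generated by
\[
r\colon(x,y)\mapsto(y,x),\qquad (x,y)\mapsto(\zeta x,\zeta^3y),\qquad
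(x,y)\mapsto\frac{1}{\sqrt2}\,(x+\zeta y,\ \zeta^{-1}x-y).
\]
This is the reflection group number $12$ of Shephard and Todd \cite{ST}. It is isomorphic to $\GL_2(\F_3)$ and has order $48$. The eigenvalues of its elements are listed in Table~\ref{tab}. The determinant is a character $\delta$ of order $2$, with $\delta(r)=-1$. We let $G$ act on $X_s$ by fixing $z$ and $w$.

We now turn to the special curve. Put
\[
g=x^4-4x^3y-8x^2y^2-4xy^3+y^4 .
\]

\begin{lemma}\label{l:square}
We have $F_7(x,y,x+y)=-3g^2$.
\end{lemma}
\begin{proof}
By homogeneity we may assume that $x+y=1$. With $q=xy$ and $m=x^4+y^4=2q^2-4q+1$, we get
\begin{equation}\label{e:q}
f=qm,\qquad h=m^2-16q^4,\qquad g=2q^2-8q+1 .
\end{equation}
Hence $h+56f-4=-12q^4+96q^3-204q^2+48q-3=-3g^2$.
\end{proof}

It follows that $X_7$ contains the smooth rational curve
\[
L\colon\ z=x+y,\qquad w=\sqrt{-3}\,g(x,y).
\]
Since $g$ is symmetric, $r(L)=L$.

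\begin{proposition}\label{p:obstructed}
The parallel transport of the class $[L]\in H^2(X_7,\Q)$ does not stay of type $(1,1)$ on any neighbourhood of $7$ in $S$.
\end{proposition}
\begin{proof}
Suppose that it does. Let $\mathcal X$ be the first order deformation $X_{7+\epsilon}$ over $\C[\epsilon]/(\epsilon^2)$. The obstruction to extending $\cO(L)$ to $\mathcal X$ is the product of $[L]$ with the Kodaira--Spencer class. It lies in $H^2(X_7,\cO)$, and it vanishes by assumption.

This obstruction is the image of the obstruction to extending the curve $L$, under the semiregularity map
\[
H^1(L,\cO_L(L))\longrightarrow H^2(X_7,\cO);
\]
see \cite{KS,Blo}. That map is dual to the restriction $H^0(X_7,K_{X_7})\to H^0(L,K_{X_7}|_L)$. By \eqref{e:forms}, the latter is the restriction of linear forms to a line, which is surjective. So the semiregularity map is injective, and $L$ extends to a curve $\mathcal L\subset\mathcal X$ that is flat over $\C[\epsilon]/(\epsilon^2)$.

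The curve $\mathcal L$ maps isomorphically onto a line $z=x+y+\epsilon\,\ell(x,y)$. On it, $w$ restricts to a quartic form $\sqrt{-3}\,g+\epsilon g_1$. Comparing the coefficients of $\epsilon$ in $w^2=F_{7+\epsilon}$, we find that $g$ divides
\[
8z^2f+\ell\,(112zf-32z^7),\qquad\text{where } z=x+y .
\]
The forms $f$, $g$ and $z$ are symmetric in $x$ and $y$. After averaging, we may therefore assume that $\ell=\lambda z$ with $\lambda\in\C$.

Now put $z=1$ and use \eqref{e:q}. Modulo $g$ we have $f\equiv4q^2\equiv16q-2$. So the quadratic polynomial $2q^2-8q+1$ divides
\[
(1+14\lambda)(16q-2)-4\lambda .
\]
This forces both $1+14\lambda=0$ and $\lambda=0$, a contradiction.
\end{proof}

\section{The Picard number of $X_7$}\label{s:picard}

We regard $\Pic X_s\otimes\Q$ as the space of rational classes of type $(1,1)$ in $H^2(X_s,\Q)$. We first decompose $H^2(X_s,\Q)$ under $G$, and then study the summands that can contain transcendental classes.

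\subsection{The lower bound}
By \eqref{e:forms}, we have
\begin{equation}\label{e:h20}
H^{2,0}(X_s)\cong\delta\oplus U .
\end{equation}
Here $\delta$ is spanned by $z\Omega/w$, and the irreducible representation $U$ is spanned by $x\Omega/w$ and $y\Omega/w$. The character of $U$ generates the field $K=\Q(\sqrt{-2})$, so $U$ is not isomorphic to its complex conjugate $\overline U$. The Schur index of $U$ is $1$, because the fixed space of $r$ is a line. Hence there is an irreducible $\Q[G]$-module $U_0$ of dimension $4$, with endomorphism field $K$, such that $U_0\otimes\C\cong U\oplus\overline U$.

\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{eigenvalues}&\text{elements}&\delta&U&e(X_s^\gamma)&H^2(X_s)\\
\hline
1,\ 1&1&1&2&46&44\\
-1,\ -1&1&1&-2&-2&-4\\
i,\ -i&6&1&0&6&4\\
\omega,\ \omega^2&8&1&-1&4&2\\
-\omega,\ -\omega^2&8&1&1&4&2\\
1,\ -1&12&-1&0&-2&-4\\
\pm(\zeta,\ \zeta^3)&12&-1&\pm\sqrt{-2}&2&0\\
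\hline
\end{array}
\]
\caption{The elements $\gamma\in G$, their traces, and the Euler numbers of their fixed loci.}
\label{tab}
\end{table}

\begin{lemma}\label{l:mult}
In $H^2(X_s,\C)$, the character $\delta$ has multiplicity $3$, and each of $U$ and $\overline U$ has multiplicity $2$.
\end{lemma}
\begin{proof}
We verify the last two columns of Table~\ref{tab}. A fixed point of $\gamma\in G$ lies over an eigenvector $v\in\C^3$, say with eigenvalue $\lambda$. If $v$ lies on $B_s$, the single point above it is fixed. Otherwise, the two points above it are fixed exactly when $\lambda^4=1$, because $w$ has weight $4$. In particular, the two points above $(0:0:1)$ are always fixed.

An involution fixes a line and an isolated point of $\PP^2$, and it fixes their preimages pointwise. Its fixed locus in $X_s$ is smooth, so the line meets $B_s$ in eight distinct points, and the preimage of the line has genus $3$. In suitable coordinates, the isolated point is $(1:0:0)$ and $F_s$ is even in the first variable. If this point were on $B_s$, it would therefore be singular. Hence $e(X_s^\gamma)=-4+2=-2$.

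Every other nontrivial element has three distinct eigenvalues on $\C^3$. Let $v$ be one of its two eigenvectors with $z=0$.
\begin{itemize}
\item If $\gamma$ has order $3$ or $6$, then $\lambda^8\neq1$. So $h(v)=0$, and $v$ lies on $B_s$. There are $4$ fixed points in all.
\item If $\gamma$ has order $4$ or $8$, then $\lambda^6\neq1$. So $f(v)=0$, and $v$ is not on $B_s$. There are $6$ fixed points in the first case and $2$ in the second.
\end{itemize}

By the Lefschetz fixed point formula, the trace of $\gamma$ on $H^2(X_s)$ is $e(X_s^\gamma)-2$. The multiplicities of $\delta$ and $U$ are therefore
\[
\frac{44-4+24+16+16+48}{48}=3\qquad\text{and}\qquad\frac{88+8-16+16}{48}=2 .
\]
The multiplicity of $\overline U$ equals that of $U$.
\end{proof}

Lemma~\ref{l:mult} gives an orthogonal decomposition of rational Hodge structures
\begin{equation}\label{e:decomp}
H^2(X_s,\Q)=N_s\oplus M_s\oplus P_s .
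\end{equation}
Here $M_s\cong U_0^2$ is the $U_0$-isotypic part, $P_s\cong\delta^3$ is the $\delta$-isotypic part, and $N_s$ is the sum of the other isotypic parts. The decomposition is preserved by parallel transport. By \eqref{e:h20}, the Hodge numbers $(h^{2,0},h^{1,1},h^{0,2})$ are
\[
N_s\colon(0,33,0),\qquad M_s\colon(2,4,2),\qquad P_s\colon(1,1,1).
\]
Let $\Sigma_M$ be the set of $s\in S$ for which $M_s$ contains a nonzero class of type $(1,1)$. Define $\Sigma_P$ in the same way using $P_s$.

\begin{proposition}\label{p:formula}
For $s\in S$ we have
\[
\rho(X_s)=
\begin{cases}
33&\text{if } s\notin\Sigma_M\cup\Sigma_P,\\
34&\text{if } s\in\Sigma_P\setminus\Sigma_M,\\
37&\text{if } s\in\Sigma_M\setminus\Sigma_P,\\
38&\text{if } s\in\Sigma_M\cap\Sigma_P.
\end{cases}
\]
\end{proposition}
\begin{proof}
Every class in $N_s$ has type $(1,1)$. The classes of type $(1,1)$ in $P_s$ form a space of dimension at most $1$. Those in $M_s$ form a $\Q[G]$-submodule of $U_0^2$ of dimension at most $4$, hence of dimension $0$ or $4$.
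\end{proof}

\begin{corollary}\label{c:lower}
We have $7\in\Sigma_M$, and so $\rho(X_7)\geq37$.
\end{corollary}
\begin{proof}
The involution $r$ fixes $[L]$ and acts as $-1$ on $P_7$. So $[L]$ lies in $N_7\oplus M_7$. Every class in $N_7$ stays of type $(1,1)$ under parallel transport, so $[L]\notin N_7$ by Proposition~\ref{p:obstructed}. The component of $[L]$ in $M_7$ is therefore a nonzero class of type $(1,1)$.
\end{proof}

\subsection{The upper bound}
The surface $X_7$ is defined over $\Q$. The elements of $G$ have entries in $\Z[\zeta,1/2]$, and the Galois group of $\Q$ permutes them, preserving determinants. So the projector onto $P_7$ is defined over $\Q$. For each prime $l$, the comparison with \'etale cohomology thus makes $P_7\otimes\Q_l$ a Galois representation.

Let $p\in\{11,13\}$. Since $p\nmid7^4-1=2400$, the proof of Proposition~\ref{p:smooth} shows that $X_7$ has good reduction at $p$. Let $c_p$ be the coefficient of $(xyz^2)^{p-1}$ in $F_7^{(p-1)/2}$.

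\begin{lemma}\label{l:trace}
For $l\neq p$, the trace of the geometric Frobenius at $p$ on $P_7\otimes\Q_l$ is an integer. It is independent of $l$, and it is congruent to $c_p$ modulo $p$.
\end{lemma}
\begin{proof}
Let $Y$ and $Y_0$ be the quotients of the reduction of $X_7$ by $G$ and by $\ker\delta$. Both are defined over $\F_p$. As $p\nmid48$, their $l$-adic and coherent cohomology groups are obtained by taking invariants. By the trace formula, the trace in question is
\[
\#Y_0(\F_p)-\#Y(\F_p).
\]
For a proper scheme $Z$ over $\F_p$, the number $\#Z(\F_p)$ is congruent modulo $p$ to the alternating sum of the traces of Frobenius on the groups $H^i(Z,\cO_Z)$; see \cite{Kat}. Here $H^1(\cO)$ vanishes for both quotients, and $H^2(Y,\cO)=0$. The space $H^2(Y_0,\cO)$ is a line, spanned by the \v{C}ech class $w/(xyz^2)$. Frobenius sends this class to $wF_7^{(p-1)/2}/(xyz^2)^p$, and so acts on it as multiplication by $c_p$.
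\end{proof}

\begin{lemma}\label{l:cp}
We have $c_{11}\equiv5\pmod{11}$ and $c_{13}\equiv2\pmod{13}$.
\end{lemma}
\begin{proof}
We expand powers of $F_7=h+56z^2f-4z^8$. The coefficient of $z^{20}$ in $F_7^5$ is $30\cdot56^2\cdot16\,hf^2$, and the coefficient of $x^{10}y^{10}$ in $hf^2$ is $-26$. Thus
\[
c_{11}=30\cdot56^2\cdot16\cdot(-26)\equiv5\pmod{11}.
\]
The coefficient of $z^{24}$ in $F_7^6$ is $20\cdot(-64)\,h^3+15\cdot56^4\cdot16\,f^4$. The coefficients of $x^{12}y^{12}$ in $h^3$ and $f^4$ are $-2828$ and $6$. Thus
\[
c_{13}=1280\cdot2828+1440\cdot56^4\equiv3+12\equiv2\pmod{13}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:upper}
We have $7\notin\Sigma_P$.
\end{proposition}
\begin{proof}
Suppose that $A=P_7\cap(\Pic X_7\otimes\Q)$ is a line. Its orthogonal complement $T$ in $P_7$ is a positive definite quadratic plane over $\Q$. Let $D>0$ be its determinant, which is well defined modulo squares. The Galois group preserves $A$ and acts on it by a character with values $\pm1$. So it also preserves $T\otimes\Q_l$ for every $l$.

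Let $p\in\{11,13\}$ and $l\neq p$, and let $\phi$ be the geometric Frobenius at $p$. It acts on $A\otimes\Q_l$ as $\pm p$, with a sign independent of $l$. By Lemmas~\ref{l:trace} and~\ref{l:cp}, its trace $a_p$ on $T\otimes\Q_l$ is an integer independent of $l$, and
\[
a_p\equiv c_p\not\equiv0\pmod p .
\]
The map $\phi/p$ is an isometry of $T\otimes\Q_l$. An isometry of a quadratic plane with determinant $-1$ has trace zero, so $\phi/p$ has determinant $1$. It is therefore multiplication by an element $\alpha+\beta\sqrt{-D}$ of norm one in the quadratic \'etale algebra $\Q(\sqrt{-D})\otimes\Q_l$. This gives
\[
4p^2-a_p^2=D\,(2p\beta)^2 .
\]
The left side is nonzero, because $p\nmid a_p$. Hence $(4p^2-a_p^2)/D$ is a nonzero square in $\Q_l$ for every $l\neq p$, and so it is a square in $\Q$. In particular $|a_p|<2p$. Lemma~\ref{l:cp} leaves the following possibilities.
\[
\begin{array}{|c||c|c|c|c||c|c|c|c|}
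\hline
&\multicolumn{4}{c||}{p=11}&\multicolumn{4}{c|}{p=13}\\
\hline
|a_p|&5&6&16&17&2&11&15&24\\
4p^2-a_p^2&459&448&228&195&672&555&451&100\\
D\text{ modulo squares}&51&7&57&195&42&555&451&1\\
\hline
\end{array}
\]
No value of $D$ occurs for both primes, a contradiction.
\end{proof}

Proposition~\ref{p:formula}, Corollary~\ref{c:lower} and Proposition~\ref{p:upper} give $\rho(X_7)=37$. This proves Theorem~\ref{t:main}(1).

\section{Consequences}\label{s:consequences}

The curve $L$ exists on $X_7$, but it also gives information on the other members of the pencil.

\begin{corollary}\label{c:denseM}
The set $\Sigma_M$ is countable and dense in $S$.
\end{corollary}
\begin{proof}
Let $\Delta\subset S$ be an open disc. Identify the spaces $M_s$, for $s\in\Delta$, with a single $\Q[G]$-module $M$. Then $H=\Hom_G(U_0,M)$ is a $K$-vector space of dimension $2$, and $\Hom_G(U,M\otimes\C)=H\otimes_K\C$. The subspace $M_s^{2,0}\cong U$ corresponds to a line in $H\otimes_K\C$. We obtain a holomorphic map
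\[
\pi\colon\Delta\longrightarrow\PP(H\otimes_K\C)\cong\PP^1(\C),
\]
which determines the Hodge structure on $M_s$.

The points of $\PP(H)\cong\PP^1(K)$ correspond to the $\Q[G]$-submodules of $M$ of dimension $4$. So $\pi(s)$ is $K$-rational if and only if $M_s^{2,0}\oplus M_s^{0,2}$ is defined over $\Q$. Taking orthogonal complements, this holds if and only if $M_s^{1,1}$ is defined over $\Q$. By the proof of Proposition~\ref{p:formula}, this means that $s\in\Sigma_M$.

Suppose that $\pi$ is constant. By analytic continuation, the Hodge structure on $M_s$ is then locally constant on all of $S$. So the class $[L]\in N_7\oplus M_7$ stays of type $(1,1)$ near $7$, contrary to Proposition~\ref{p:obstructed}. Hence $\pi$ is open and has discrete fibres. The statement follows, because $\PP^1(K)$ is countable and dense in $\PP^1(\C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
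By Proposition~\ref{p:formula}, we have $\rho(X_s)\geq37$ exactly when $s\in\Sigma_M$, and this set is dense by Corollary~\ref{c:denseM}. As $\Sigma_M\neq S$, the Picard number is not constant on $S$. So the morphism from $S$ to the moduli space of surfaces of general type is not constant, and its fibres are finite. The infinite set $\Sigma_M$ therefore has infinite image.
\end{proof}

The remaining class also occurs on a dense set of parameters.

\begin{proposition}\label{p:denseP}
The set $\Sigma_P$ is countable and dense in $S$. In particular, $\rho(X_s)=33$ for all but countably many $s$.
\end{proposition}
\begin{proof}
Let $J\subset\C[x,y,z]$ be the Jacobian ideal of $F_s$. Residues identify the primitive part of $H^{1,1}(X_s)$ with the degree $9$ part of $\C[x,y,z]/J$; see \cite{Ste}. Up to a nonzero constant, the derivative of the period map sends $z\Omega/w$ to the class of $z\,\partial F_s/\partial s=8z^3f$.

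The $G$-invariant vector fields with quadratic coefficients are spanned by $z^2\partial_z$ and $z(x\partial_x+y\partial_y)$. Hence the $G$-invariant elements of degree $9$ in $J$ are spanned by
\[
16sz^3f-32z^9\qquad\text{and}\qquad 8zh+48sz^3f .
\]
This span does not contain $z^3f$. So the local period map of $P_s$ is a nonconstant holomorphic map to the disc of positive definite planes in $P_s\otimes\mathbb R$. The set $\Sigma_P$ is the preimage of the planes defined over $\Q$, and these form a countable dense subset of the disc.
\end{proof}

\begin{remark}
By Proposition~\ref{p:formula}, a member of the pencil answers Beauville's question if and only if its parameter lies in both of the countable dense sets $\Sigma_M$ and $\Sigma_P$. These are two conditions on one parameter, and we do not expect them to have a common solution. We have not proved that the two sets are disjoint.
\end{remark}

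\begin{thebibliography}{BCFNW}

\bibitem[Bea]{Bea} A. Beauville, \emph{Some surfaces with maximal Picard number}, J. \'Ec. polytech. Math. \textbf{1} (2014), 101--116; arXiv:1310.3402 (section numbers refer to this version).

\bibitem[BL]{BL} N. Bin and V. Lorenzo, \emph{Surfaces of general type with maximal Picard number near the Noether line}, arXiv:2306.15241.

\bibitem[BvG]{BvG} G. Bini and B. van Geemen, \emph{Geometry and arithmetic of Maschke's Calabi--Yau three-fold}, Commun. Number Theory Phys. \textbf{5} (2011).

\bibitem[Blo]{Blo} S. Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent. Math. \textbf{17} (1972), 51--66.

\bibitem[BCFNW]{BCFNW} F. Bouyer, E. Costa, D. Festi, C. Nicholls and M. West, \emph{On the arithmetic of a family of degree-two K3 surfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019).

\bibitem[EJ]{EJ} A.-S. Elsenhans and J. Jahnel, \emph{K3 surfaces of Picard rank one and degree two}, in: Algorithmic Number Theory (ANTS VIII), Lecture Notes in Comput. Sci. 5011, Springer, 2008, 212--225.

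\bibitem[Kat]{Kat} N. Katz, \emph{Une formule de congruence pour la fonction $\zeta$}, SGA 7 II, Expos\'e XXII, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[KS]{KS} K. Kodaira and D. C. Spencer, \emph{A theorem of completeness of characteristic systems of complete continuous systems}, Amer. J. Math. \textbf{81} (1959), 477--500.

\bibitem[vL]{vL} R. van Luijk, \emph{K3 surfaces with Picard number one and infinitely many rational points}, Algebra Number Theory \textbf{1} (2007), 1--15.

\bibitem[Per]{Per} U. Persson, \emph{Horikawa surfaces with maximal Picard numbers}, Math. Ann. \textbf{259} (1982), 287--312.

\bibitem[Sch]{Sch} M. Sch\"utt, \emph{Quintic surfaces with maximum and other Picard numbers}, J. Math. Soc. Japan \textbf{63} (2011), 1187--1201.

\bibitem[ST]{ST} G. C. Shephard and J. A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. \textbf{6} (1954), 274--304.

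\bibitem[Shi]{Shi} T. Shioda, \emph{An explicit algorithm for computing the Picard number of certain algebraic surfaces}, Amer. J. Math. \textbf{108} (1986), 415--432.

\bibitem[Ste]{Ste} J. Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio Math. \textbf{34} (1977), 211--223.

\bibitem[YZ]{YZ} X. Yu and Z. Zhu, \emph{A smooth quintic surface with 85 lines and Picard number 43}, arXiv:2609.26862.

\end{thebibliography}

\end{document}
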